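\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Fbar}{\overline{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title[Relaxation of fully coupled functionals]{Relaxation of fully coupled functionals with linear growth: point masses, jumps and the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
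We compute the relaxation of $\int_\Omega f(x,u,v,\nabla u)\,dx$ in $BV(\Omega)\times\Mcal(\bar\Omega)$, for coercive integrands with linear growth in $(v,\nabla u)$, on any bounded Lipschitz domain. We assume no product structure, no convexity and no recession function. In dimension $n\ge2$, the bulk, Cantor, jump and boundary densities are infimal convolutions of densities with frozen coefficients and the cost of small point masses. Atoms of $v$ have a separate energy, which can be nonconvex even if $f$ is convex in $(v,\nabla u)$.
\end{abstract}

\maketitle

\section{Introduction}

Under an energy bound with linear growth, a field $v\in L^1$ can converge to a measure, and a field $u\in W^{1,1}$ can develop jumps. If the energy couples the two, the limit energy depends on the values that $u$ takes on the very small sets where $v$ concentrates. These values cannot be read off from the limit of $u$. We study this problem for
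\begin{equation}\label{F}
F(u,v):=\int_\Omega f(x,u,v,\nabla u)\,dx,\qquad (u,v)\in W^{1,1}(\Omega;\R^m)\times L^1(\Omega;\R^d),
\end{equation}
where $\Omega\subset\R^n$ is a bounded Lipschitz domain.

Without $v$, the relaxation in $BV$ is known from the work of Ambrosio and Dal Maso \cite{AD}, Fonseca and M\"uller \cite{FM2}, Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}, and Rindler and Shaw \cite{RS}. Energies that couple a measure with $Du$ but do not depend on $u$ itself are treated in \cite{BZZ,ADR,KKMZ}. The case of superlinear growth in $v$, where $v$ does not concentrate, is studied in \cite{CZ}.

The closest work is that of Kr\"omer, Kru\v z\'ik and Zappale \cite{KKZ}. They name \eqref{F} as the general problem and solve it for $f=f_1(u)f_2(v)+W(\nabla u)$. They discovered that for $n\ge2$ the field $u$ can be moved to a minimizer of $f_1$, at no cost, wherever $v$ concentrates. They also remark that $W$ may depend on $(x,u)$. D'Elia and Zappale \cite{DZ} extended these results from $\nabla$ to $\mathbb C$-elliptic operators, keeping the product $f_1(u)f_2(v)$. In both papers $v$ is not coupled with the derivatives of $u$. Here we solve the problem for general $f$.

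Write $p=(b,\xi)\in\R^d\times\R^{m\times n}$ and $|p|=|b|+|\xi|$. We assume that $f:\bar\Omega\times\R^m\times\R^d\times\R^{m\times n}\to\R$ is continuous and satisfies:
\begin{itemize}
\item[$(H_1)$] there is $c>0$ such that $c|p|\le f(x,a,p)\le c^{-1}(1+|p|)$;
\item[$(H_2)$] for each $R>0$ there is a modulus of continuity $\omega_R$ such that, for $|a|,|a'|\le R$,
\[|f(x,a,p)-f(x',a',p)|\le\omega_R(|x-x'|+|a-a'|)(1+|p|).\]
\end{itemize}
The relaxed functional is
\[
\Fbar(u,v):=\inf\Big\{\liminf_{k\to\infty}F(u_k,v_k)\ \Big|\ (u_k,v_k)\wto(u,v)\text{ in }BV(\Omega;\R^m)\times\Mcal(\bar\Omega;\R^d)\Big\},
\]
where $(u_k,v_k)\in W^{1,1}\times L^1$. Its representation has three ingredients.

The first is the \emph{convex-quasiconvex envelope}. With $Q=(-\frac12,\frac12)^n$, let
\[
\phi(x,a,b,\xi):=\inf\Big\{\int_Q f(x,a,b+\zeta,\xi+\nabla\varphi)\,dy\ \Big|\ \varphi\in W^{1,\infty}_0,\ \zeta\in L^\infty,\ \int_Q\zeta=0\Big\}.
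\]
The limit $\phi^\infty(x,a,p):=\lim_{s\to\infty}\phi(x,a,sp)/s$ exists whenever $\operatorname{rank}\xi\le1$.

The second is the \emph{cost of a point mass}. For $x\in\bar\Omega$ let
\[
h_r(x,b):=\inf\int_{\Omega\cap B_r(x)}\phi(y,w,z,\nabla w)\,dy,
\]
the infimum over all $(w,z)\in W^{1,1}(\Omega;\R^m)\times L^1(\Omega;\R^d)$ that vanish outside $B_r(x)$ and satisfy $\int_\Omega z=b$. Set
\begin{equation}\label{h}
h(x,b):=\lim_{r\to0}h_r(x,b),\qquad h^0(x,b):=\sup_{s>0}\frac{h(x,sb)}s=\lim_{s\to0^+}\frac{h(x,sb)}s .
\end{equation}

The third is a pair of \emph{surface cell problems}. Let $Q_\nu$ be a unit cube centered at $0$ with two faces normal to $\nu$, chosen in a Borel way, and let $Q_\nu^-:=Q_\nu\cap\{y\cdot\nu<0\}$. Let $u_{a^\pm,\nu}$ be equal to $a^\pm$ on $\{\pm y\cdot\nu>0\}$. Define
\begin{equation}\label{kappa}
\kappa(x,a^+,a^-,b,\nu):=\inf_{R>0}\ \liminf_{\eps\to0}\ \inf_{(w,z)}\int_{Q_\nu}\eps\,\phi\Big(x,w,\frac z\eps,\frac{\nabla w}\eps\Big)dy .
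\end{equation}
Here $(w,z)\in W^{1,1}\times L^1$, $\|w\|_\infty<R$, $\int z=b$, and $w=u_{a^\pm,\nu}$ on $\partial Q_\nu$. Define $\kappa_\partial(x,a,b,\nu)$ in the same way on $Q_\nu^-$, with $w=a$ on $\partial Q_\nu\cap\{y\cdot\nu<0\}$ and no condition on the remaining face.

Finally, given $u\in BV(\Omega;\R^m)$ and $n\ge2$, we decompose
\[
v=v^a\Lcal^n+v^c|D^cu|+v^j\,\Hcal^{n-1}\llcorner(J_u\cup\partial\Omega)+v^r+\sum_{x\in\bar\Omega}v(\{x\})\delta_x .
\]
The residual part $v^r$ has no atoms and is singular with respect to $\Lcal^n+|Du|+\Hcal^{n-1}\llcorner\partial\Omega$.

\begin{Theorem}[Relaxation for $n\ge2$]\label{main}
Let $n\ge2$ and assume $(H_1)$ and $(H_2)$. For all $u\in BV(\Omega;\R^m)$ and $v\in\Mcal(\bar\Omega;\R^d)$,
\begin{equation}\label{rep}
\begin{aligned}
\Fbar(u,v)={}&\int_\Omega g(x,u,v^a,\nabla u)\,dx+\int_\Omega g^\infty\Big(x,\tilde u,v^c,\frac{dD^cu}{d|D^cu|}\Big)d|D^cu|\\
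&+\int_{J_u}K(x,u^+,u^-,v^j,\nu_u)\,d\Hcal^{n-1}+\int_{\partial\Omega}K_\partial(x,u,v^j,\nu_\Omega)\,d\Hcal^{n-1}\\
&+\int_{\bar\Omega}h^0\Big(x,\frac{dv^r}{d|v^r|}\Big)d|v^r|+\sum_{x\in\bar\Omega}h\big(x,v(\{x\})\big),
\end{aligned}
\end{equation}
where $\nu_\Omega$ is the outer normal and
\[
g:=\phi\,\square\,h^0,\qquad g^\infty:=\phi^\infty\,\square\,h^0,\qquad K:=\kappa\,\square\,h^0,\qquad K_\partial:=\kappa_\partial\,\square\,h^0 .
\]
The symbol $\square$ denotes infimal convolution in the variable $b$. For instance,
\[g(x,a,b,\xi)=\inf_{b'\in\R^d}\big\{\phi(x,a,b-b',\xi)+h^0(x,b')\big\}.\]
\end{Theorem}

\begin{Theorem}[Relaxation for $n=1$]\label{main1}
Let $\Omega=(\alpha,\beta)$ and assume $(H_1)$ and $(H_2)$, so that $\phi$ is the convex envelope of $f$ in $p$. Let $\sigma$ be the nonatomic singular part of the measure $(v,Du)$. Then
\begin{align*}
\Fbar(u,v)={}&\int_\Omega\phi(x,u,v^a,u')\,dx+\int_\Omega\phi^\infty\Big(x,u,\frac{d\sigma}{d|\sigma|}\Big)d|\sigma|
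+\sum_{x\in\Omega}K^1\big(x,u(x^+),u(x^-),v(\{x\})\big)\\
&+\inf_{a}K^1\big(\alpha,u(\alpha^+),a,v(\{\alpha\})\big)+\inf_aK^1\big(\beta,a,u(\beta^-),v(\{\beta\})\big),
\end{align*}
where $K^1(x,a^+,a^-,b)$ is the infimum of $\int_0^1\phi^\infty(x,w,z,w')\,dy$ over all $(w,z)\in W^{1,1}\times L^1$ with $w(0)=a^-$, $w(1)=a^+$ and $\int_0^1z=b$.
\end{Theorem}

\begin{Remark}
Condition $(H_2)$ is local in $a$. It holds for the integrands of \cite{KKZ}, and for every continuous $f$ that has a continuous recession function in the strong sense used in \cite{RS}. It cannot be omitted (Example~\ref{exH2}). Theorems~\ref{main} and~\ref{main1} contain the two main theorems of \cite{KKZ} (Remark~\ref{remKKZ}).
\end{Remark}

\begin{Remark}
Three effects in \eqref{rep} are absent in the product case. Atoms can have a nonhomogeneous, nonconvex energy (Example~\ref{exatom}). Concentrating can be cheaper than any choice of a constant value of $u$ would suggest (Example~\ref{exloop}). It can also be cheaper at the boundary than in the interior (Example~\ref{exbdry}).

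Only $h$ depends on $f$ at arbitrarily large values of $u$, or on the fine geometry of $\partial\Omega$. For this reason it is defined by a limit. Under a uniformity assumption, all densities are given by cell problems for $\phi^\infty$ (Proposition~\ref{explicit}).
\end{Remark}

\begin{Remark}
For $n=1$, passing to a primitive of $v$ leads to a relaxation problem in $BV$ of an interval; see \cite{Hug} for recent results on such problems. We include Theorem~\ref{main1} for completeness. The new phenomena occur for $n\ge2$.
\end{Remark}

Our proof uses the blow-up method \cite{FM2}, and the local Dirichlet problems, coverings and flat boxes of \cite{BFM}. The use of the zero capacity of points comes from \cite{KKZ}. The relation between $h$ and $h^0$ is the one found by Bouchitt\'e and Buttazzo \cite{BB} for nonconvex functionals on measures. We add two tools. One is a version of the biting lemma \cite{BC} with capacity in place of Lebesgue measure. The other is a pair of superposition arguments, which assemble many copies of a concentrating configuration into a single point mass.

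Section~\ref{pre} collects the tools. Section~\ref{proof} proves Theorem~\ref{main} and ends with explicit formulas and examples. Section~\ref{oneD} treats $n=1$. The appendix contains the proofs of three routine lemmas.

\section{Notation and Preliminary Results}\label{pre}

\subsection{Measures and functions of bounded variation}
We follow \cite{AFP}. In particular $S_u$ is the approximate discontinuity set of $u$, $J_u$ is the jump set, and $\tilde u$ is the approximate limit. Measures on $\bar\Omega$ are extended by zero. We write $|E|$ for Lebesgue measure. A \emph{box} is an open rectangular parallelepiped of any orientation. We use the following classical facts.
\begin{itemize}
\item \emph{Differentiation} \cite[Prop.~2.2]{AD}. If $\lambda$ and $\theta\ge0$ are Radon measures, then for $x$ outside a $\theta$-null set, $\lambda(x+\rho P)/\theta(x+\rho P)\to\frac{d\lambda}{d\theta}(x)$ as $\rho\to0$, for every box $P\ni0$.
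\item \emph{Morse's covering theorem} \cite{Morse}. Suppose that $\theta$-a.e.\ point is the center of arbitrarily small closed boxes from a given family, and that the side ratios in this family are uniformly bounded. Then a countable disjoint subfamily covers $\theta$-almost all points.
\item \emph{Alberti's theorem} \cite{Alb}. The matrix $dD^cu/d|D^cu|$ has rank one $|D^cu|$-a.e.
\item \emph{Product rule.} If $w\in BV(U)$ is bounded and $E$ has finite perimeter, then
\begin{equation}\label{product}
|D^s(w1_E)|(U)\le|D^sw|(U)+\|w\|_\infty\Per(E;U).
\end{equation}
\end{itemize}

\subsection{The envelope}
The function $\phi$ is the $\mathcal A$-quasiconvex envelope of $f$ for $\mathcal A(b,\xi)=\operatorname{curl}\xi$; see \cite{FM3}. It is convex along all directions $(b,\xi)$ with $\operatorname{rank}\xi\le1$. For every box $P$ it satisfies Jensen's inequality
\begin{equation}\label{jensen}
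|P|\,\phi\Big(x,a,\frac1{|P|}\int_Pz,\nabla\ell\Big)\le\int_P\phi(x,a,z,\nabla w)\,dy
\end{equation}
whenever $\ell$ is affine, $w\in\ell+W^{1,1}_0(P)$ and $z\in L^1(P)$.

Clearly $\phi$ inherits $(H_1)$. It also inherits $(H_2)$, with $\omega_R$ multiplied by a constant, because almost optimal test functions are bounded in $L^1$ by $C(1+|p|)$. We keep the notation $\omega_R$. Separate convexity and linear growth give $L\ge c$ such that
\[|\phi(x,a,p)-\phi(x,a,p')|\le L|p-p'|.\]
In particular, $g^\infty$ is the recession function of $g$ where $\operatorname{rank}\xi\le1$.

\begin{Lemma}\label{reduction}
The functional $\Fbar$ is sequentially weakly$^*$ lower semicontinuous. It does not change if $f$ is replaced by $\phi$.
\end{Lemma}

From now on we assume $f=\phi$.

\subsection{Test functions with jumps}
For $w\in BV$, $z\in L^1$ and a Borel set $B$, let
\[
G(w,z;B):=\int_{\Omega\cap B}\phi(y,w,z,\nabla w)\,dy+L|D^sw|(\Omega\cap B).
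\]

\begin{Lemma}\label{bv}
\begin{itemize}
\item[(a)] $\Fbar(w,z)\le G(w,z;\Omega)$.
\item[(b)] If $(w,z)$ vanishes outside $B_r(x)$, then $h_{2r}(x,\int z)\le G(w,z;B_{2r}(x))$.
\item[(c)] In \eqref{jensen} and in the problems defining $\kappa$ and $\kappa_\partial$, one may use $w\in BV$ with arbitrary trace, provided that one adds $L|D^sw|+L\int_\Gamma|w-\ell|\,d\Hcal^{n-1}$ to the energy. Here $\ell$ is the boundary datum and $\Gamma$ is the set where it is prescribed.
\item[(d)] The functions $\kappa$ and $\kappa_\partial$ are Borel and $L$-Lipschitz in $b$. Moreover, $\kappa\le C(|b|+|a^+-a^-|)$ and $\kappa_\partial\le C|b|$.
\end{itemize}
\end{Lemma}

\begin{Lemma}[Cutting]\label{cut}
Let $U$ be bounded and open, $w\in C^\infty(\bar U;\R^m)$, $a\in\R^m$ and $0<s_0<s_1$. For all $s$ in a subset of $(s_0,s_1)$ of positive measure, the set $E=\{|w-a|>s\}\cap U$ satisfies
\[
|D^s((w-a)1_E)|(U)=|D^s((w-a)1_{U\setminus E})|(U)\le s\Per(E;U)\le\frac{\int_U|\nabla w|}{\log(s_1/s_0)} .
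\]
\end{Lemma}

\subsection{The cost of a point mass}

\begin{Lemma}\label{hlemma}
Let $n\ge2$.
\begin{itemize}
\item[(a)] The limits in \eqref{h} exist. Both $h$ and $h^0$ are lower semicontinuous, $L$-Lipschitz and subadditive in $b$, and $h^0$ is positively $1$-homogeneous. For all $a\in\R^m$,
\begin{equation}\label{hbound}
c|b|\le h(x,b)\le h^0(x,b)\le\phi^\infty(x,a,b,0).
\end{equation}
\item[(b)] \emph{(Insertion)} Let $(w,z)\in BV\times L^1$, $x\in\bar\Omega$, $b\in\R^d$ and $\eta>0$. One can change $(w,z)$ in an arbitrarily small ball around $x$ so that $\int z$ increases by $b$, while $G$ increases by at most $h(x,b)+\eta$.
\end{itemize}
\end{Lemma}

\begin{proof}
Adding a constant to $z$ on $\Omega\cap B_r(x)$ shows that $h_r$ is $L$-Lipschitz in $b$. If $B_{r'}(x')\subset B_r(x)$, then $h_r(x,b)\le h_{r'}(x',b)+Cr^n$. Hence $h$ exists, and $h$ and $h^0$ are lower semicontinuous.

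The first inequality in \eqref{hbound} follows from $(H_1)$. For the last one, use Lemma~\ref{bv}(b) with $w=a1_{B_r(x)}$ and $z=b1_{B_r(x)}/|\Omega\cap B_r(x)|$. The jump of $w$ costs $C|a|r^{n-1}\to0$. By $(H_2)$ we get $h(x,b)\le\phi^\infty(x,a,b,0)$, and the right-hand side is homogeneous in $b$.

For (b), the embedding $BV\subset L^{n/(n-1)}$ gives $\int_{\Omega\cap B_\rho(x)}|w|=o(\rho)$. So $\int_{\Omega\cap\partial B_\rho(x)}|w|\to0$ along some sequence $\rho\to0$. In $B_\rho(x)$, replace $(w,z)$ by an almost minimizer for $h_\rho(x,b+\int_{B_\rho(x)}z)$. This proves (b).

Applying (b) to test functions for $h_r$ shows that $h$ is subadditive, and so is $h^0$. For $0<s<s'$ we obtain $h(x,s'b)\le\lfloor s'/s\rfloor h(x,sb)+Ls|b|$. This gives the second expression for $h^0$.
\end{proof}

\subsection{A decomposition lemma with respect to capacity}
For $X\subset\Omega$ let
\[\capa X:=\inf\{|A|+\Per(A;\Omega)\mid X\subset A\subset\Omega\}.\]
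This set function is monotone and subadditive.

\begin{Lemma}\label{decomp}
Let $(u_k,v_k)\in C^\infty(\bar\Omega;\R^m)\times L^1(\Omega;\R^d)$ be bounded in $W^{1,1}\times L^1$, with $u_k\to u$ in $L^1$. Along a subsequence there are sets $E_k\subset\Omega$ and functions $u_k'\in C^\infty(\bar\Omega;\R^m)$ with the following properties. Put
\[u_k'':=u_k1_{E_k},\quad v_k'':=v_k1_{E_k},\quad v_k':=v_k-v_k'',\quad e_k':=1+|v_k'|+|\nabla u_k'|.\]
Then:
\begin{itemize}
\item[(i)] $|E_k|+\Per(E_k;\Omega)+\|u_k''\|_{L^1}+|D^su_k''|(\Omega)\to0$;
\item[(ii)] $u_k'\to u$ and $\phi(\cdot,u_k',v_k',\nabla u_k')-1_{\Omega\setminus E_k}\phi(\cdot,u_k,v_k,\nabla u_k)\to0$ in $L^1(\Omega)$;
\item[(iii)] $\displaystyle\lim_{\delta\to0}\limsup_{k\to\infty}\sup_{\capa X\le\delta}\int_Xe_k'=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $e_k:=1+|v_k|+|\nabla u_k|$, and set
\[\eta(\delta):=\limsup_k\sup_{\capa X\le\delta}\int_Xe_k,\qquad \eta_0:=\lim_{\delta\to0}\eta(\delta).\]
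A diagonal argument gives a subsequence, numbers $\delta_k\to0^+$ and sets $A_k$ with $|A_k|+\Per(A_k;\Omega)\le\delta_k$ and $\int_{A_k}e_k\to\eta_0$. By Lemma~\ref{cut} there are $s_k\in(\delta_k^{-1/4},\delta_k^{-1/2})$ with $s_k\Per(\{|u_k|>s_k\};\Omega)\to0$.

Set $E_k:=A_k\cup\{|u_k|>s_k\}$. Then $|E_k|\to0$ and $s_k\Per(E_k;\Omega)\to0$. The function $\hat u_k:=u_k1_{\Omega\setminus E_k}$ does not change if $u_k$ is first projected onto the ball of radius $s_k$. So \eqref{product} gives $|D^su_k''|(\Omega)=|D^s\hat u_k|(\Omega)\to0$. Since $(u_k)$ is equiintegrable, (i) follows.

If $\capa X_k\le\delta$, then $\capa(X_k\cup E_k)\le2\delta$ for large $k$. Hence
\[
\limsup_k\int_{X_k\setminus E_k}e_k\le\limsup_k\Big(\int_{X_k\cup E_k}e_k-\int_{A_k}e_k\Big)\le\eta(2\delta)-\eta_0 .
\]
By \eqref{smooth} below and density, we can choose $u_k'\in C^\infty(\bar\Omega;\R^m)$ such that
\[u_k'-\hat u_k,\qquad\nabla u_k'-\nabla\hat u_k,\qquad\phi(\cdot,u_k',v_k',\nabla\hat u_k)-\phi(\cdot,\hat u_k,v_k',\nabla\hat u_k)\]
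all tend to zero in $L^1$. For the last one we use dominated convergence at fixed $k$. This gives (ii) and (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $(u,v)$. Let $\Jcal$ be the finite measure on $\bar\Omega$ defined by the right-hand side of \eqref{rep}, and let
\[\theta:=\Lcal^n\llcorner\Omega+|Du|+|v|+\Hcal^{n-1}\llcorner\partial\Omega .\]
Up to a $\theta$-null set, $\bar\Omega$ splits into seven Borel sets. On each of them $\theta$ is equivalent to the reference measure in the table below. The table also defines a size $t=t(P)$ for a box $P=P_\rho=x+\rho P_*$, and a frozen density $\Phi_x$.

\medskip
\begin{center}\small
\begin{tabular}{llll}
type of $x$&reference measure&$t(P)$&$\Phi_x(b)$\\\hline
bulk&$\Lcal^n$&$|P|$&$\phi(x,\tilde u,b,\nabla u)$\\
Cantor&$|D^cu|$&$|D^cu|(P)$&$\phi^\infty(x,\tilde u,b,dD^cu/d|D^cu|)$\\
residual&$|v^r|\llcorner(\Omega\setminus S_u)$&$|v^r|(P)$&$\phi^\infty(x,\tilde u,b,0)$\\
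jump&$\Hcal^{n-1}\llcorner J_u$&$\rho^{n-1}$&$\kappa(x,u^+,u^-,b,\nu_u)$\\
boundary&$\Hcal^{n-1}\llcorner\partial\Omega$&$\rho^{n-1}$&$\kappa_\partial(x,u,b,\nu_\Omega)$\\
thin&$|v^r|\llcorner(S_u\cup\partial\Omega)$&$|v^r|(P)$&\\
atom&counting measure&$1$&
\end{tabular}
\end{center}
\medskip

We call the first three types \emph{diffuse}. By the definition of $v^r$, we may assume that the thin points form an $\Hcal^{n-1}$-null set.

The shape $P_*$ depends on a parameter $\delta\in(0,1)$. At jump and boundary points, $P_*=Q_\nu$, where $\nu$ is the normal. At a Cantor point, $dD^cu/d|D^cu|$ has the form $\eta\otimes\nu$, and $P_*$ is $Q_\nu$ compressed by the factor $\delta$ in the direction $\nu$. At all other points, $P_*=Q$.

For every finite measure $\lambda$ and $\theta$-a.e.\ $x$, the limit
\[\dot\lambda(x):=\lim_{\rho\to0}\lambda(P_\rho)/t(P_\rho)\]
exists. It is the density of $\lambda$ with respect to the reference measure and does not depend on $\delta$. Moreover $0<\dot\theta(x)<\infty$. We have
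\begin{equation}\label{Jdot}
\dot\Jcal(x)=\begin{cases}
\big(\Phi_x\,\square\,h^0(x,\cdot)\big)(\dot v(x))&\text{at diffuse, jump and boundary points,}\\
h^0(x,\dot v(x))&\text{at thin points,}\\
h(x,\dot v(x))&\text{at atoms.}
\end{cases}
\end{equation}
At residual points this holds because $\Phi_x\,\square\,h^0=h^0$, by \eqref{hbound} and subadditivity.

Below we discard null sets of radii without comment. In particular, none of the measures under consideration charges $\partial P$.

\begin{Lemma}\label{boxes}
At $\theta$-a.e.\ diffuse, jump or boundary point $x$ there are \emph{good} radii $\rho$ and functions $\ell=\ell_\rho$ such that
\begin{equation}\label{trace}
\int_{\Omega\cap\partial P_\rho}|u-\ell|\,d\Hcal^{n-1}\le C(n)\,\delta\,\theta(P_\rho),
\end{equation}
with the following properties.
\begin{itemize}
\item[(i)] At diffuse points, the good radii have positive measure in every interval $(0,r)$. The function $\ell$ is affine, and $\|\ell-\tilde u(x)\|_{L^\infty(P_\rho)}\to0$ as $\rho\to0$.
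\item[(ii)] At jump points $\ell=u_{u^\pm(x),\nu}(\cdot-x)$, and at boundary points $\ell=u(x)$. In both cases the good radii have positive measure in $(r,(1+\delta)r)$ for all small $r$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (ii) follows from $\int_{\Omega\cap P_r}|u-\ell|=o(r^n)$ and Fubini's theorem. At bulk points take $\ell(y)=\tilde u(x)+\nabla u(x)(y-x)$. At residual points take the mean of $u$ on $P_\rho$. In both cases the trace inequality, together with approximate differentiability or Poincar\'e's inequality, shows that the left-hand side of \eqref{trace} is $o(\theta(P_\rho))$.

At a Cantor point choose coordinates with $x=0$ and $\nu={\rm e}_n$, and let $D'u$ be the tangential derivative. At almost every such point, $|D'u|(P_r)=o(\theta(P_r))$ and $|Du|(P_r)=o(r^{n-1})$. Since $\theta(P_r)\ge|P_r|$, there are arbitrarily small $r$ with $\theta(P_{2r})\le2^{n+1}\theta(P_r)$.

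For such $r$, let $\bar u(y_n)$ be the mean of $u$ over the horizontal slice of $P_{2r}$ at height $y_n$. Then
\[
\operatorname{osc}\bar u\le(2r)^{1-n}|Du|(P_{2r})\to0,\qquad\int_{P_{2r}}|u-\bar u|\le Cr|D'u|(P_{2r})=o(r\theta(P_r)).
\]
So $\int_{\partial P_\rho}|u-\bar u|=o(\theta(P_r))$ for $\rho$ in a subset of $(r,2r)$ of positive measure. Let $\ell$ be the affine function of $y_n$ that equals $\bar u$ on the top and bottom faces of $P_\rho$. The lateral faces have area $2(n-1)\delta\rho^{n-1}$, and $|\bar u-\ell|\le\operatorname{osc}\bar u$ on them. This gives \eqref{trace}. Finally, the mean of $\bar u$ tends to $\tilde u(x)$, which gives (i).
\end{proof}

At a diffuse point, the Gauss--Green formula and \eqref{trace} give $\big||P|\nabla\ell-Du(P)\big|\le C\delta\theta(P)$. At Cantor and residual points we have $t/|P|\to\infty$. Therefore, for small good $\rho$ and locally uniformly in $b$,
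\begin{equation}\label{frozen}
\Big||P|\,\phi\Big(x,\tilde u(x),\frac{tb}{|P|},\nabla\ell\Big)-t\,\Phi_x(b)\Big|\le C(n,L)\,\delta\,\theta(P).
\end{equation}

\subsection{Lower bound}
Let $(u_k,v_k)\wto(u,v)$, with $\lim F(u_k,v_k)$ finite. Since $F$ is strongly continuous, we may take $u_k\in C^\infty(\bar\Omega;\R^m)$. Apply Lemma~\ref{decomp}. Along a subsequence, $v_k'\wto v'$, $v_k''\wto v''$ and
\[
\mu_k':=\phi(\cdot,u_k',v_k',\nabla u_k')\Lcal^n\wto\mu',\qquad\mu_k'':=1_{E_k}\phi(\cdot,u_k,v_k,\nabla u_k)\Lcal^n\wto\mu''
\]
as measures on $\bar\Omega$. Then
\[v=v'+v'',\qquad c|v'|\le\mu',\qquad c|v''|\le\mu'',\qquad\lim F(u_k,v_k)=(\mu'+\mu'')(\bar\Omega).\]
We may also assume $\sum_k(\|u_k'-u\|_{L^1}+\|u_k''\|_{L^1})<\infty$. Then $u_k'\to u$ and $u_k''\to0$ in $L^1(\Omega\cap\partial P_\rho)$, for every $x$ and a.e.\ $\rho$.

It suffices to prove that $\dot\mu'+\dot\mu''\ge\dot\Jcal$ holds $\theta$-a.e.

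\subsubsection*{Step 1: the part carried by sets of vanishing capacity}
We claim that, $\theta$-a.e.,
\begin{equation}\label{bad}
\dot\mu''\ge h(x,\dot v'')\ \text{ at atoms},\qquad\dot\mu''\ge h^0(x,\dot v'')\ \text{ at all other points.}
\end{equation}
Fix $P=P_\rho$ and let $r:=\operatorname{diam}P$. Suppose that $(w,z)\in(BV\cap L^\infty)\times L^1$ vanishes outside $P$. We overwrite this pair on $E_k$:
\[
\tilde w:=w1_{\Omega\setminus E_k}+u_k''1_P,\qquad\tilde z:=z1_{\Omega\setminus E_k}+v_k''1_P .
\]
The new pair is of the same kind, and $\int\tilde z\to\int z+v''(P)$ as $k\to\infty$. By \eqref{product},
\begin{multline*}
G(\tilde w,\tilde z;B_{2r}(x))\le G(w,z;B_{2r}(x))+\mu_k''(P)\\
+L\Big(\|w\|_\infty\Per(E_k;\Omega)+|D^su_k''|(\Omega)+\int_{\Omega\cap\partial P}|u_k''|\Big).
\end{multline*}
The last bracket tends to zero as $k\to\infty$.

Start from $(0,0)$ and repeat this operation $N$ times, each time with a much larger $k$. Lemma~\ref{bv}(b) yields
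\[h_{2r}(x,Nv''(P))\le Cr^n+N\mu''(P)\qquad\text{for every }N\in\mathbb N.\]
At an atom, take $N=1$ and let $\rho\to0$. At the other points $t\to0$. There we fix $s>0$, take $N=\lfloor s/t\rfloor$, and obtain $h(x,s\dot v'')\le s\dot\mu''$. This proves \eqref{bad}.

\subsubsection*{Step 2: exceptional sets}
A compact $\Hcal^{n-1}$-null subset of $\bar\Omega$ is covered by a finite union of open balls with arbitrarily small volume and perimeter. By Lemma~\ref{decomp}(iii), $\mu'$ vanishes on such sets, and hence on all $\Hcal^{n-1}$-null Borel sets. So $\dot v'=0$ at atoms and at almost all thin points, and \eqref{bad} settles these two types.

Since $h^0$ is subadditive, it remains to prove
\begin{equation}\label{good}
\dot\mu'(x)\ge\big(\Phi_x\,\square\,h^0(x,\cdot)\big)(\dot v'(x))
\end{equation}
at almost all diffuse, jump and boundary points.

Cover $\partial\Omega$ by finitely many cylindrical charts in which $\Omega=\{y_n<\gamma(y')\}$, with $\gamma$ Lipschitz on $\R^{n-1}$. By \cite[Sec.~6.6.1]{EG} there are $\gamma_i\in C^1$ and open sets $O_i$ with $|O_i|<2^{-i}$ such that
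\[\gamma_i=\gamma\ \text{ and }\ \nabla\gamma_i=\nabla\gamma\ \text{ outside }O_i,\qquad\operatorname{Lip}(\gamma_i-\gamma)\le M,\]
where $M$ is independent of $i$. Put
\[\gamma_i^-:=\gamma-M\operatorname{dist}(\cdot,\R^{n-1}\setminus O_i)\le\min\{\gamma,\gamma_i\}.\]
We call the part of $\{\gamma_i^-<y_n<\gamma\}$ inside the chart a \emph{tent}. Its height tends to zero as $i\to\infty$, and the graph of $\gamma_i^-$ over $O_i$ has area at most $C|O_i|$. Hence the union $T_i$ of the tents of all charts satisfies $\capa T_i\to0$.

Lemma~\ref{cut} with $(s_0,s_1)=(i/2,i)$ gives $\capa\{|u_k'|>i\}\le C/i$. Set
\[X_{k,i}:=T_i\cup\{|u_k'|>i\}.\]
Along a subsequence in $k$, we have $e_k'1_{X_{k,i}}\Lcal^n\wto\lambda_i$ for every $i$. By Lemma~\ref{decomp}(iii), $\lambda_i(\bar\Omega)\to0$. So $\liminf_i\dot\lambda_i(x)=0$ for $\theta$-a.e.\ $x$. Also, at almost every boundary point $x$ and for all large $i$, the point $x'$ belongs to $\R^{n-1}\setminus O_i$ and is a density point of this set.

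Fix such a point $x$, and fix $\delta$. Choose a large $i$ with $\dot\lambda_i(x)<\delta$. At jump and boundary points we also require $i>2\|\ell\|_\infty$. In Steps 3--5, $C$ may depend on $x$ but not on $\delta$, $i$ or $\rho$. The symbol $o(\cdot)$ refers to a sequence of good radii $\rho\to0$, with $\delta$ and $i$ fixed.

For each of these radii choose $k$ so large that $(w,z):=(u_k',v_k')$, $e:=e_k'$ and $X:=X_{k,i}$ satisfy
\begin{equation}\label{blow}
\begin{gathered}
\int_{\Omega\cap P}\phi(y,w,z,\nabla w)=t\dot\mu'+o(t),\qquad\int_{\Omega\cap P}z=t\dot v'+o(t),\\
\int_{\Omega\cap\partial P}|w-\ell|\le C\delta t,\qquad\int_{\Omega\cap P}e\le Ct,\qquad\int_{P\cap X}e\le2\delta t .
\end{gathered}
\end{equation}

\subsubsection*{Step 3: diffuse points}
Let $a:=\tilde u(x)$. Choose $s_1<1$ with $\omega_{|a|+1}(2s_1)\le\delta$, and let $s_0:=s_1\exp(-1/\delta)$. Apply Lemma~\ref{cut} in $P$, at a level $s$ with $\Hcal^{n-1}(\partial P\cap\{|w-a|=s\})=0$. With the resulting set $E$, put
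\[w^{\rm near}:=a+(w-a)1_{P\setminus E},\qquad w^{\rm far}:=(w-a)1_E .\]
For small $\rho$ we have $|\ell-a|\le s_0/2$ on $P$. Thus $s_0\le|w-a|\le2|w-\ell|$ on $\bar E$. By Lemma~\ref{cut} and \eqref{blow}, with $w^{\rm far}$ extended by zero,
\begin{equation}\label{cutcost}
|D^sw^{\rm near}|(P)+\int_{\partial P}|w^{\rm near}-\ell|+|D^sw^{\rm far}|(\R^n)\le C\delta t .
\end{equation}
Poincar\'e's inequality gives
\begin{equation}\label{small}
|E|\le\frac2{s_0}\int_P|w-\ell|\le\frac{C\rho}{s_0}\Big(\int_P|\nabla w-\nabla\ell|+\int_{\partial P}|w-\ell|\Big)=o(t).
\end{equation}
Along a subsequence, $t^{-1}\int_Ez\to b$ and $t^{-1}\int_E\phi(y,w,z,\nabla w)\to A$ for some $b$ and $A$.

On $P\setminus E$ we can replace $(y,w)$ by $(x,a)$ in $\phi$, with a total error of at most $C\delta t$. Apply \eqref{jensen}, in the form of Lemma~\ref{bv}(c), to $(w^{\rm near},z1_{P\setminus E})$. Using \eqref{frozen}, \eqref{cutcost} and \eqref{small}, we obtain
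\begin{equation}\label{near}
\Phi_x(\dot v'-b)\le\dot\mu'-A+C\delta .
\end{equation}

We show next that
\begin{equation}\label{far}
h^0(x,b)\le A+C\delta .
\end{equation}
Fix $\tau>0$ and $r>0$ with $B_{2r}(x)\subset\Omega$. Let $\rho$ be so small that $P\subset B_{r/2}(x)$, and set $N:=\lfloor\tau/t\rfloor$. For $y_1,\dots,y_N\in B_{r/2}(0)$ put
\[
W:=a1_{B_r(x)}+\sum_{l=1}^Nw^{\rm far}(\cdot-y_l),\qquad Z:=\sum_{l=1}^N(z1_E)(\cdot-y_l).
\]
The energy on the set where two translates of $E$ overlap is at most $CI$, where
\[I:=\sum_{l\ne l'}\int_{(E+y_l)\cap(E+y_{l'})}e(y-y_l)\,dy .\]
The mean of $I$ over $(y_1,\dots,y_N)\in B_{r/2}(0)^N$ is at most
\[\frac{N^2|E|}{|B_{r/2}|}\int_Ee\le\frac{C\tau^2}{r^n}\,\frac{|E|}t .\]
By \eqref{small}, we can choose the translations so that $I\to0$ as $\rho\to0$.

On the part of $E+y_l$ that is not covered by another translate, $(W,Z)$ equals $(w,z)(\cdot-y_l)$. The translation changes the energy density by at most $\omega_i(r)e$ where $|w|\le i$, and by at most $Ce$ on $X$. By \eqref{blow} and \eqref{cutcost},
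\[
G(W,Z;B_{2r}(x))\le C(r^n+r^{n-1}+I)+N\Big(\int_E\phi(y,w,z,\nabla w)+C\big(\omega_i(r)+\delta\big)t\Big).
\]
Moreover $\int Z\to\tau b$. We use Lemma~\ref{bv}(b), and let first $\rho\to0$ and then $r\to0$. This gives $h(x,\tau b)\le\tau(A+C\delta)$. Since $\tau$ is arbitrary, \eqref{far} follows.

Adding \eqref{near} and \eqref{far} and letting $\delta\to0$ proves \eqref{good}.

\subsubsection*{Step 4: jump points}
Apply Lemma~\ref{cut} in $\Omega\cap P$ with $a=0$, $s_0=i$ and $s_1=i\exp(1/\delta)$, choosing the level as in Step 3. Let $\hat w:=w1_{P\setminus E}$. Then $\|\hat w\|_\infty<R:=2s_1$ and $E\subset X$. Since $i>2\|\ell\|_\infty$, we have $|\hat w-\ell|\le|w-\ell|$ on $\Omega\cap\partial P$. By $(H_2)$, Lemma~\ref{cut} and \eqref{blow},
\begin{equation}\label{surf}
\int_{\Omega\cap P}\phi(x,\hat w,z,\nabla\hat w)\,dy+L|D^s\hat w|(\Omega\cap P)+L\int_{\Omega\cap\partial P}|\hat w-\ell|\le t\dot\mu'+C\delta t+o(t).
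\end{equation}
The pair $(\hat w(x+\rho\,\cdot),\rho z(x+\rho\,\cdot))$ is a test function for \eqref{kappa} with $\eps=\rho$, in the sense of Lemma~\ref{bv}(c). The integral of its second component tends to $\dot v'$. Hence $\Phi_x(\dot v')\le\dot\mu'+C\delta$, which implies \eqref{good}.

\subsubsection*{Step 5: boundary points}
Let $a:=u(x)$ and $\nu:=\nu_\Omega(x)$. The construction of $\hat w$ and estimate \eqref{surf} remain valid. Work in a chart around $x$, with tent $T\subset T_i$, and let
\[U:=(\Omega\cap P)\setminus T,\qquad\Omega_i:=\{y_n<\gamma_i(y')\}.\]
Up to a null set, $U=P\cap\{y_n<\gamma_i^-\}\subset\Omega_i$. Define $(\tilde w,\tilde z):=(\hat w,z)$ on $U$ and $(\tilde w,\tilde z):=(a,0)$ on $\Omega_i\setminus U$.

This creates two new jumps inside $\Omega_i$. One lies on $\Omega\cap\partial P$ and is already paid for in \eqref{surf}. The other lies on the graph of $\gamma_i^-$ over $O_i$; the rest of that graph belongs to $\partial\Omega_i$. This second jump has total size $o(t)$, because $\hat w$ is bounded and $O_i$ has density zero at $x'$. Furthermore $|\int\tilde z-t\dot v'|\le C\delta t$, by \eqref{blow}.

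Let $\gamma_x$ be the first-order Taylor polynomial of $\gamma$ at $x'$. It is also that of $\gamma_i$. The shear
\[\Psi_i(y):=y+(\gamma_i-\gamma_x)(y')\,{\rm e}_n\]
is a volume-preserving $C^1$ diffeomorphism with $\Psi_i(x)=x$ and $\nabla\Psi_i(x)=\mathrm{Id}$. It maps the half-space $\{(y-x)\cdot\nu<0\}$ onto $\Omega_i$.

For small $\rho$, the pair $(\tilde w,\tilde z)\circ\Psi_i$ equals $(a,0)$ outside a compact subset of $P_{(1+\delta)\rho}$. Since $\phi$ is Lipschitz in $p$, the composition changes the frozen energy in this cube by $o(t)$. After rescaling, the pair is a test function for $\kappa_\partial$ with $\eps=(1+\delta)\rho$. So again $\Phi_x(\dot v')\le\dot\mu'+C\delta$.

This proves \eqref{good}, and thus $\Fbar(u,v)\ge\Jcal(\bar\Omega)$.

\subsection{Upper bound}
For a box $P$ centered at $x\in\bar\Omega$ and $\beta\in\R^d$, let
\[
\mathbf m(\beta;P):=\inf\Big\{G(w,z;\bar P)\ \Big|\ (w,z)\in BV\times L^1,\ (w,z)=(u,0)\text{ on }\Omega\setminus P,\ \int_\Omega z=\beta\Big\}.
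\]
This function is $L$-Lipschitz in $\beta$. By Lemma~\ref{hlemma}(b),
\begin{equation}\label{insert}
\mathbf m(\beta+\beta';P)\le\mathbf m(\beta;P)+h(x,\beta').
\end{equation}

\subsubsection*{Step 1: frozen densities}
Let $x$ be a typical diffuse, jump or boundary point, and let $b\in\R^d$. We claim that there are arbitrarily small boxes $P=P_\rho$ with
\begin{equation}\label{local}
\mathbf m(tb;P)\le t\,\Phi_x(b)+C\delta\,\theta(P),
\end{equation}
where $C$ does not depend on $x$, $b$ or $\delta$.

At a diffuse point, take $(w,z)=(\ell,tb/|P|)$ in a good box. Then \eqref{local} follows from \eqref{trace}, \eqref{frozen} and $(H_2)$.

At jump and boundary points, $P_*$ does not depend on $\delta$, so we are free to decrease $\delta$. It is therefore enough to prove \eqref{local} with a constant depending on $x$ and $b$. Choose $R$, a sequence $\eps\to0$, and test functions for the cell problem with energy at most $\Phi_x(b)+\delta$. Rescale them to $P_\eps$, or to its half, and extend them by $(\ell,0)$. Call the result $(w,z)$. Then
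\[\|w\|_\infty<R,\qquad\int z=\eps^{n-1}b,\qquad\int_{P_\eps}(|z|+|\nabla w|)\le C\eps^{n-1}.\]
Take a good radius $\rho\in((1+\delta)\eps,(1+\delta)^2\eps)$.

At a jump point, use $(w,z)$ in $P_\rho$. Replacing $x$ by $y$ in $\phi$ costs $o(t)$, by $(H_2)$. The shell $P_\rho\setminus P_\eps$, the jump on $\partial P_\rho$ and the correction of the mass cost at most $C\delta t$. This gives \eqref{local}.

At a boundary point, we may assume that $\gamma$ is differentiable at $x'$ and that $x'$ is a Lebesgue point of $\nabla\gamma$. The shear $\Psi(y):=y+(\gamma-\gamma_x)(y')\,{\rm e}_n$ is bi-Lipschitz and volume-preserving. Near $x$ it maps the tangent half-space onto $\Omega$, and $|\Psi(y)-y|=o(|y-x|)$. For $\zeta\perp\nu$ with $|\zeta|<\delta\eps/4$, consider
\[(w,z)\big(\Psi^{-1}(\cdot)-\zeta\big).\]
For small $\eps$, this pair equals $(u(x),0)$ outside $P_\rho$. In addition to the errors that occur at jump points, the shear causes an error of at most
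\[L\int|\nabla w(y)|\,|\nabla\gamma(y'+\zeta')-\nabla\gamma(x')|\,dy .\]
By the Lebesgue point property, the mean of this quantity over $\zeta$ is $o(1)\int|\nabla w|=o(t)$. A suitable choice of $\zeta$ gives \eqref{local}.

\subsubsection*{Step 2: adding point masses}
For $\theta$-a.e.\ $x$ there are arbitrarily small boxes with $\theta(\partial P)=0$ and
\begin{equation}\label{local2}
\mathbf m(v(P);P)\le\Jcal(P)+C\delta\,\theta(P).
\end{equation}
Indeed, at diffuse, jump and boundary points, choose $b$ such that
\[\Phi_x(b)+h^0(x,\dot v-b)\le\dot\Jcal(x)+\delta\dot\theta(x).\]
Then combine \eqref{local} with \eqref{insert} for $\beta=tb$ and $\beta'=v(P)-tb$, and use $h\le h^0$. At thin points and atoms we have $\mathbf m(0;P)\le G(u,0;\bar P)=o(t)$. There \eqref{local2} follows from \eqref{insert} with $\beta=0$ and from \eqref{Jdot}.

\subsubsection*{Step 3: covering}
By Morse's theorem there are finitely many boxes $P^l$ that satisfy \eqref{local2}, have disjoint closures and diameters less than $\delta$, and leave a set of $\theta$-measure less than $\delta$ uncovered. Let $(w_\delta,z_\delta)$ be an almost minimizer for $\mathbf m(v(P^l);P^l)$ in each $P^l$, and let it be $(u,0)$ elsewhere. Then
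\[G(w_\delta,z_\delta;\Omega)\le\Jcal(\bar\Omega)+C\delta\big(1+\theta(\bar\Omega)\big).\]
In particular, $|Dw_\delta|(\Omega)+\|z_\delta\|_{L^1}$ is bounded. Since $\int_{\Omega\cap P^l}z_\delta=v(P^l)$, we get $z_\delta\wto v$ in $\Mcal(\bar\Omega;\R^d)$ as $\delta\to0$.

For $\varphi_l:=(w_\delta-u)1_{P^l}$, the H\"older and Sobolev inequalities on $\Omega$ give
\[\|\varphi_l\|_{L^1}\le C\delta\big(\|\varphi_l\|_{L^1}+|D\varphi_l|(\Omega)\big).\]
Summing over $l$ shows that $w_\delta\to u$ in $L^1$. By Lemmas~\ref{reduction} and~\ref{bv}(a), $\Fbar(u,v)\le\Jcal(\bar\Omega)$. Theorem~\ref{main} is proved.\qed

\subsection{Explicit formulas and examples}

\begin{Proposition}\label{explicit}
Let $n\ge2$ and $x\in\bar\Omega$. Suppose that $\phi^\infty(x,a,p)$ exists for all $(a,p)$, and that for every $\eta>0$ there are $r,M>0$ with
\begin{equation}\label{H3}
|\phi(y,a,p)-\phi^\infty(x,a,p)|\le\eta|p|+M\qquad\text{for all }y\in\bar\Omega\cap B_r(x)\text{ and all }(a,p).
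\end{equation}
Write $I(w,z;U):=\int_U\phi^\infty(x,w,z,\nabla w)\,dy$. The infima below are over $(w,z)\in W^{1,1}\times L^1$ with $\int z=b$.
\begin{itemize}
\item[(a)] If $x\in\Omega$, then
\begin{align*}
h(x,b)=h^0(x,b)&=\inf\{I(w,z;Q)\mid w=0\text{ on }\partial Q\},\\
K(x,a^+,a^-,b,\nu)&=\inf\{I(w,z;Q_\nu)\mid w=u_{a^\pm,\nu}\text{ on }\partial Q_\nu\}.
\end{align*}
\item[(b)] If $x\in\partial\Omega$, $\partial\Omega$ is $C^1$ near $x$ and $\nu=\nu_\Omega(x)$, then
\begin{align*}
K_\partial(x,a,b,\nu)&=\inf\{I(w,z;Q_\nu^-)\mid w=a\text{ on }\partial Q_\nu\cap\{y\cdot\nu<0\}\},\\
h(x,b)=h^0(x,b)&=\lim_{s\to\infty}K_\partial(x,0,sb,\nu)/s .
\end{align*}
\end{itemize}
\end{Proposition}

\begin{proof}
By \eqref{H3} and coercivity, we can replace the integrands by $\phi^\infty(x,\cdot)$ in the definitions of $h$, $\kappa$ and $\kappa_\partial$. The bound on $\|w\|_\infty$ can then be dropped, since truncations converge in $W^{1,1}$. So $\kappa$ and $\kappa_\partial$ equal the infima stated for $K$ and $K_\partial$.

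Let $H(r,b)$ be the infimum of $I$ with boundary datum $0$ on $rQ$ in case (a), and on $rQ_\nu^-$ with one free face in case (b). Then $h(x,b)=\lim_{r\to0}H(r,b)$; in case (b) we use a $C^1$ shear, as in Step 5 of the lower bound. The scaling $(w,z)\mapsto(w(\cdot/\lambda),\lambda^{-1}z(\cdot/\lambda))$ gives
\[H(\lambda r,\lambda^{n-1}b)=\lambda^{n-1}H(r,b).\]
Hence $h$ is homogeneous, so that $h=h^0$. In case (b) we also obtain $h(x,b)=\lim_{s\to\infty}\kappa_\partial(x,0,sb,\nu)/s$.

In case (a), $H$ is nonincreasing in $r$. On the other hand, $N^{n(n-1)}$ copies of a test function on $Q$, each scaled by $\lambda=N^{-n}$, fill a cube of side $1/N$. Together they have the original mass and energy. So $H(1/N,b)=H(1,b)$ for all $N$, and $h=H(1,\cdot)$.

Finally, apply Lemma~\ref{hlemma}(b) to the integrand $\phi^\infty(x,\cdot)$ at the origin of the cell. It shows that convolution with $h$ does not lower $\kappa$ or $\kappa_\partial$. Thus $K=\kappa$ and $K_\partial=\kappa_\partial$.
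\end{proof}

\begin{Remark}[The product case]\label{remKKZ}
Let $f=f_1(a)f_2(b)+W(\xi)$ be as in \cite{KKZ}. Then $\phi=f_1f_2^{**}+\mathcal QW$. Jensen's inequality and \eqref{hbound} give
\[h(x,b)=h^0(x,b)=(\inf f_1)\,(f_2^{**})^\infty(b)=:h(b)\qquad\text{for all }x\in\bar\Omega .\]
Put $q:=(\mathcal QW)^\infty((a^+-a^-)\otimes\nu)$. Jensen's inequality for $f_2^{**}$, and for $\mathcal QW$ with periodic perturbations, gives $\kappa\ge q+h(b)$ and $\kappa_\partial\ge h(b)$. For $b=0$ equality holds, as a thin linear transition and a constant function show.

Hence $K=q+h$ and $K_\partial=h$, and likewise $g^\infty=(\mathcal QW)^\infty+h$. So \eqref{rep} reduces to \cite[Theorem 1.1]{KKZ}. Theorem~\ref{main1} reduces directly to \cite[Theorem 1.2]{KKZ}.
\end{Remark}

In the examples, $n\ge2$. In the first three, $f$ is convex in $p$ and satisfies $(H_1)$ and $(H_2)$, so that $\phi=f$.

\begin{Example}[A nonconvex energy for atoms]\label{exatom}
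Let $m=d=1$, $q=n/(n-1)$ and
\[f(a,b,\xi)=|\xi|+|b|+(|b|-|a|^q)^+ .\]
Let $S=n|B_1|^{1/n}$ be the sharp Sobolev constant. For $x\in\Omega$,
\[\Fbar(0,b\delta_x)=h(x,b)=|b|+\min\{|b|,\,S|b|^{1-1/n}\},\qquad h^0(x,b)=2|b| .\]
Indeed, a test function with $\int|w|^q=M$ has energy at least $SM^{1/q}+|b|+(|b|-M)^+$. This expression is concave on $[0,|b|]$ and increasing afterwards, so it is smallest at $M=0$ or $M=|b|$. The first value is reached with $w=0$. The second is approached by taking for $w$ a smoothed multiple of the indicator function of a small ball, and $z=\pm|w|^q$.

So the last two terms of \eqref{rep} cannot be merged. The mechanism is the critical Sobolev concentration of \cite{Lions}. For subadditive atomic energies arising from rescaled functionals, see \cite{MP}.
\end{Example}

\begin{Example}[Optimizing over constant values of $u$ is not enough]\label{exloop}
Let $m=2$, $d=1$, $A(a)=(-a_2,a_1)/\max\{1,|a|\}$ and
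\[f(a,b,\xi)=\tfrac12(|b|+|\xi|)+|b-A(a)\cdot\xi{\rm e}_1| .\]
Then $\phi^\infty(a,b,0)=\frac32|b|$ for every $a$. The direct analogue of the formula in \cite{KKZ} would therefore give $h=\frac32|b|$.

In fact $h=|b|$. The inequality $h\ge|b|$ follows from $f\ge|b|$. For the converse, use Lemma~\ref{bv}(b) with
\[w=(\cos\lambda y_1,\sin\lambda y_1)1_{B_r(x)},\qquad z=\lambda1_{B_r(x)},\qquad\lambda=b/|\Omega\cap B_r(x)|.\]
Consequently $g(a,b,0)=|b|$, so the effect is already visible for constant $u$ and $v$.
\end{Example}

\begin{Example}[The boundary can be cheaper]\label{exbdry}
Let $m=d=1$ and $f=\frac12(|b|+|\xi|)+|b-\xi_n|$. In $\Omega$, Jensen's inequality gives $h=\frac32|b|$. Suppose that $\Omega=\{y_n<0\}$ near a boundary point $x$. Then $h(x,b)=|b|$. Indeed, $f\ge|b|$, and we can test with $w=\varphi(y')(1+y_n/\eps)^+$ and $z=\partial_nw$. Here $\varphi$ is a smooth bump function of constant sign with integral $b$, and $\eps\to0$.
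\end{Example}

\begin{Example}[Continuity of $f$ alone is not enough]\label{exH2}
Let $\Omega=Q$, $m=d=1$ and $f=|b|+|\xi|\,(2-\min\{1,|x_1||\xi|\})$. This integrand is continuous and satisfies $(H_1)$. Let $u=1_{\{x_1>0\}}$ and $v=0$. Linear transitions on $\{k^{-1}<x_1<k^{-1}+k^{-2}\}$ show that $\Fbar(u,0)\le1$. But $\phi=|b|+2|\xi|$ on $\{x_1=0\}$, so the jump term in \eqref{rep} is at least $2$.
\end{Example}

\section{The one-dimensional case: proof of Theorem~\ref{main1}}\label{oneD}

For $n=1$, the function $\phi$ is convex in $p$. So $\eps(\phi(x,a,p/\eps)-\phi(x,a,0))$ increases to $\phi^\infty(x,a,p)$ as $\eps\downarrow0$, and the limit is continuous by $(H_2)$. Dini's theorem and homogeneity give
\[|\eps\phi(x,a,p/\eps)-\phi^\infty(x,a,p)|\le o(1)(1+|p|),\]
uniformly for bounded $a$. Hence $\kappa$ coincides with $K^1$, and $\kappa_\partial$ is the infimum of $K^1$ over the value at the free end.

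There are now four types of points:
\begin{itemize}
\item bulk points, as before;
\item points of $\sigma$, with $t=|\sigma|(P)$ and $\Phi_x(b)=\phi^\infty(x,u(x),b,dDu/d|\sigma|)$;
\item interior atoms of $\theta$, with $t=1$ and $\Phi_x=K^1(x,u(x^+),u(x^-),\cdot)$;
\item the two endpoints, with $t=1$ and $\Phi_x$ given by $\kappa_\partial$.
\end{itemize}
The density of the asserted functional is $\Phi_x(\dot v(x))$ at $\theta$-a.e.\ point. For the first two types, let $\ell$ be the affine interpolation of $u$ between the endpoints of $P$. For the last two, let $\ell$ be the step function or constant given by the one-sided limits of $u$. Then Lemma~\ref{boxes} and \eqref{frozen} hold.

\subsection{Lower bound}
Sequences that are bounded in $W^{1,1}$ are bounded in $L^\infty$. We omit the decomposition and take $(u_k',v_k')=(u_k,v_k)$. Then \eqref{blow} holds with $X=\emptyset$ for large $i$.

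At points of the first two types, \eqref{blow} gives $\|w-\ell\|_{L^\infty(P)}\le Ct\to0$. So $E=\emptyset$ in Step 3, and \eqref{near} reads $\Phi_x(\dot v)\le\dot\mu'+C\delta$. At interior atoms and at the endpoints, \eqref{surf} holds with $\hat w=w$. Rescaling gives the same inequality.

\subsection{Upper bound}
Step 1 of the upper bound applies, and no shear is needed at the endpoints. With $b=\dot v(x)$ and the Lipschitz continuity of $\mathbf m$, it gives \eqref{local2} without the use of \eqref{insert}. Step 3 is unchanged.\qed

\appendix
\section{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma~\ref{reduction}]
By $(H_1)$, convergent sequences with bounded energy stay in bounded subsets of $BV\times\Mcal$. There the weak$^*$ convergence is metrizable, so lower semicontinuity follows by a diagonal argument.

It remains to show that $\Fbar(w,z)\le\int_\Omega\phi(y,w,z,\nabla w)$ on $W^{1,1}\times L^1$. The right-hand side is strongly continuous, so we may take $w$ piecewise affine and $z$ piecewise constant. Cover $\Omega$, up to a set of small measure, by finitely many small disjoint cubes on which $(z,\nabla w)$ is constant. In each cube, take an almost optimal pair $(\varphi,\zeta)$ for the value of $\phi$ at the center, and add finer and finer periodic copies of it to $(w,z)$.

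The resulting sequence converges weakly$^*$ to $(w,z)$. By $(H_1)$ and $(H_2)$, its limit energy exceeds $\int_\Omega\phi(y,w,z,\nabla w)$ by an arbitrarily small amount.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bv}]
Let $U$ be a bounded Lipschitz domain and $w\in BV(U;\R^m)$. Consider the Meyers--Serrin approximations $w_j=\sum_l(\chi_lw)*\varrho_{l,j}$, where $(\chi_l)$ is a locally finite partition of unity and the mollifiers are sufficiently narrow. They have the same trace as $w$, and
\begin{equation}\label{smooth}
w_j\to w\text{ in }L^1,\qquad\limsup_j\|\nabla w_j-\nabla w\|_{L^1}\le|D^sw|(U),\qquad\limsup_j\|w_j\|_\infty\le\|w\|_\infty .
\end{equation}
Their supports lie in an arbitrarily small neighborhood of the support of $w$. Since
\[\phi(y,w_j,z,\nabla w_j)\le\phi(y,w_j,z,\nabla w)+L|\nabla w_j-\nabla w|,\]
dominated convergence gives (a) and (b).

For (c), first replace $w$ by $\ell$ outside a copy of the cell shrunk by a factor $\lambda<1$. We shrink about the center of the box, or about the origin for $Q_\nu^-$. As $\lambda\uparrow1$ along a suitable sequence, the size of the new jump tends to $\int_\Gamma|w-\ell|$, and the energy in the shell tends to zero. Then apply \eqref{smooth}.

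For (d), adding constants to $z$ gives the Lipschitz bound. Testing with $w=\ell$ and constant $z$ gives the upper bounds. By (c) and dominated convergence, the innermost infimum in \eqref{kappa} is upper semicontinuous in $(x,a^\pm,b,\eps)$ and in the rotation defining $Q_\nu$, as long as $|a^\pm|<R$. Hence $\kappa$ is Borel. The same argument applies to $\kappa_\partial$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cut}]
The coarea formula gives
\[\int_{s_0}^{s_1}s\Per(\{|w-a|>s\};U)\,\frac{ds}s\le\int_U|\nabla w| ,\]
which yields the last inequality on a set of levels of positive measure. The function $(w-a)1_{U\setminus E}$ does not change if $w-a$ is first projected onto the ball of radius $s$. So \eqref{product} gives the first inequality. The two singular parts have the same total variation, because the two functions add up to $w-a$.
\end{proof}

\end{document}
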